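\documentclass{amsart}
\usepackage{graphicx,amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\DeclareMathOperator{\var}{var}
\newcommand{\cev}[1]{\reflectbox{\ensuremath{\vec{\reflectbox{\ensuremath{#1}}}}}}
\renewcommand{\L}{\cev{\bullet}}
\newcommand{\R}{\vec{\bullet}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[A short proof for clustered ballistic annihilation]{A short proof of the phase transition in clustered ballistic annihilation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In clustered ballistic annihilation, particles moving with velocities $\pm1$ annihilate with each other and with stationary particles, which are stacked in clusters of random size. Junge, Ortiz San Miguel, Reeves, and Rivera S\'anchez expressed the critical cluster density through the mean and variance of the cluster size, and found an equation for the probability that the origin is visited. We give a short, self-contained proof of their theorem. It combines a count of collisions with a renewal equation. No continuity argument, superadditivity, or comparison of arrival times is needed.
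\end{abstract}

\maketitle

\section{Introduction}

\emph{Ballistic annihilation} (BA) is a system of particles on the real line that travel at constant, randomly chosen velocities and are removed in pairs when they meet. It goes back to Elskens and Frisch \cite{EF}. In the symmetric three-velocity model, a particle is a stationary \emph{blockade} with probability $p$, and is otherwise a \emph{left} or \emph{right arrow} of unit speed. Droz et al.\ \cite{DRFP} and Krapivsky et al.\ \cite{KRL} predicted that blockades can survive exactly when $p>1/4$. This was proved by Haslegrave, Sidoravicius, and Tournier \cite{HST}.

Junge, Ortiz San Miguel, Reeves, and Rivera S\'anchez \cite{JORR} replaced each blockade by a cluster of $X$ blockades and showed that the threshold becomes $1/\E[(X+1)^2]$. Their proof first derives an equation for the probability $q$ that the origin is visited from the right. That equation always admits the root $q=1$, and the main difficulty is to exclude this root above the threshold. They do so by proving that $q$ is continuous in $p$, using a superadditivity property from \cite{BJLRR} and a variational formula for the survival probability from \cite{JL}.

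We replace both steps by a direct proof that, for an explicit increasing power series $G$,
\begin{equation}\label{eq:key}
pG(q)\le 1,\qquad\text{with equality whenever } q<1.
\end{equation}
Since the inequality also holds when $q=1$, it excludes the unwanted root at once. The argument takes place at one fixed value of $p$, and the continuity of $q$ is a consequence.

\subsection{Notation}

The \emph{sites} $n\in\Z$ have locations $x_n$, where $x_0=0$ and the spacings $x_{n+1}-x_n$ are i.i.d.\ with a continuous law on $(0,\infty)$. Let $X$ have law $\mu=(\mu_k)_{k\ge0}$ on the nonnegative integers, and put $f(v)=\E[v^X]$. Independently of the locations and of the other sites, site $n$ holds a left arrow $\L_n$ with probability $(1-p)/2$, a right arrow $\R_n$ with probability $(1-p)/2$, and a \emph{cluster} of $k$ blockades with probability $p\mu_k$.

Arrows that meet annihilate each other. An arrow that reaches a nonempty cluster is \emph{absorbed}: it is annihilated together with one blockade. Arrows pass through empty clusters. Almost surely no site is equidistant from two others, so arrows reach a cluster one at a time. The dynamics are well defined because only finitely many particles can affect a bounded region of space-time. The law of the system is invariant under shifts of the index and under reflection.

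For an interval $I$ of integers, the \emph{process on $I$} uses only the sites in $I$. An arrow \emph{escapes from $I$} if it is never annihilated in that process. Let $\cev N I$ and $\vec N I$ be the numbers of left and right arrows that escape from $I$. These depend only on the contents of the sites in $I$ and the spacings between them, so disjoint intervals give independent counts. Define
\[
q=q(p)=\P\big(\cev N[1,\infty)\ge1\big),\qquad p_c=\inf\{p: q(p)<1\}.
\]
Thus $q$ is the probability that the origin is visited in the process on $[1,\infty)$, and $\theta=(1-q)^2$ is the probability that it is visited from neither side. We use the conventions $0^0=1$ and $0\cdot\infty=0$. When $n=\infty$, we read $[a,n]$ as $[a,\infty)$ and $n-m$ as $\infty$. Summation indices are always finite.

\subsection{Results}

We prove the main theorem of \cite{JORR}, with no moment assumption on $\mu$.

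\begin{theorem}\label{thm:main}
For every $\mu$,
\begin{equation}\label{eq:pc}
p_c=\frac1{\E[(X+1)^2]}=\frac{1}{(\E[X]+1)^2+\var(X)},
\end{equation}
which is read as $0$ if $\E[X^2]=\infty$. For $p<p_c$ we have $q=1$. On $[p_c,1]$, the function $q$ is continuous and strictly decreasing, and it solves
\begin{equation}\label{eq:q}
\frac{(1-q)^2}{1+q^2-2qf(q)-(1-q^2)q^2f'(q)}=p,
\end{equation}
where the left side is defined at $q=1$ by its limit. If $\mu_0<1$, then $q(p_c)=1$, and so $q$ is continuous on all of $[0,1]$.
\end{theorem}

The condition $\mu_0<1$ only removes the model without blockades, in which $q$ jumps from $1$ to $0$ at $p=1$. In the arXiv version of \cite{JORR}, the term $(1-q^2)q^2f'(q)$ in \eqref{eq:q} is misprinted with a plus sign. The recursion derived there gives the minus sign. This sign is also needed to recover the formula $q=p^{-1/2}-1$ of \cite{HST} when $X=1$.

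\subsection{Discussion}

The closest precedent for our method is the \emph{skyline}, introduced for $X=1$ in \cite{HST} and extended to finite systems by Haslegrave and Tournier \cite{HT}. It cuts a configuration into consecutive pieces that do not interact. In \cite{HST} its law is computed once $q$ is known, and in \cite{HT} it is used to study universality with respect to the spacings. The weights $w_m$ in Section~\ref{sec:rec} are those of the analogous pieces for clusters. The new step is to use them to find $q$: their total is at most $1$ in both phases, and equals $1$ when $q<1$. The bound is in the spirit of the Kraft--McMillan inequality for codes \cite{McM}.

For $X=1$, it is noted in \cite{HST} that the regularity argument can also be bypassed through an algebraic equation for the generating function of the index of the first arrow to reach the origin. That equation comes from comparing arrival times in finite systems. It was extended to some coalescing systems in \cite{CJR}, but we know of no version for clusters. Affeld et al.\ \cite{ADJLPR}, whose blockades can survive collisions, rely on the continuity argument of \cite{JORR}.

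Several of our ingredients are standard, and we reprove them in a few lines each. The geometric law of the number of visits is used in \cite{HST,JORR}. The ergodic argument that no arrow survives is from Sidoravicius and Tournier \cite{ST}. Counting collisions by mass transport is due to Junge and Lyu \cite{JL}. For $n=\infty$, the last case in the proof of Lemma~\ref{lem:rec} is essentially the computation of the quantity $r$ in \cite{JORR}. The only outside result we use is the ergodic theorem for i.i.d.\ sequences.

\subsection{Proof Overview}

There is one auxiliary unknown, namely
\[
\delta=\P(\text{site $1$ holds a right arrow that is annihilated by a left arrow}).
\]
In Section~\ref{sec:count}, we sort the arrows by what annihilates them and obtain an identity between $\delta$ and $q$. In Section~\ref{sec:rec}, we decompose the event that no left arrow escapes from $[1,n]$ according to the fate of the first particle. This gives a renewal equation, and from it an inequality between $\delta$ and $q$ that is an equality when $q<1$. In Section~\ref{sec:proof}, we eliminate $\delta$ to get \eqref{eq:key} and read off the theorem.

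\subsection{Further Questions}

Can the renewal equation replace the continuity argument for the coalescing systems of \cite{BJLRR,ADJLPR}? One may also ask whether it says anything about clusters of arrows, a variant proposed in \cite{JORR}. There the number of escaping arrows need not be geometric.

\section{Collisions}\label{sec:count}

This section establishes the first relation between $\delta$ and $q$.

\begin{proposition}\label{prop:count}
For all $p\in[0,1]$,
\[
2\delta+p\sum_{j\ge0}\P(X\ge j)\big((j+1)q^j-jq^{j+1}\big)=1.
\]
\end{proposition}

We begin with three deterministic observations. Their mirror images hold as well.

\begin{lemma}\label{lem:local}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item The fate of a left arrow does not depend on the sites to its right.
\item If $\L_m$ escapes from $[a,m]$ or is annihilated by $\R_a$, then in the process on $[a,n]$, with $m\le n\le\infty$, the parts $[a,m]$ and $[m+1,n]$ never interact.
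\item Let $b\in[a,n]$ hold a cluster of size $k$, where $a$ and $n$ may be infinite. Put $i=\vec N[a,b-1]$ and $j=\cev N[b+1,n]$. In the process on $[a,n]$, the two sides of $b$ evolve as they would alone until an arrow passes through $x_b$. Such a passage occurs if and only if $i+j>k$, and the cluster absorbs $\min(k,i+j)$ arrows.
\end{enumerate}
\end{lemma}

\begin{proof}
Particles that start to the right of $x_m$ stay strictly to the right of the line $t\mapsto x_m-t$ along which $\L_m$ travels. This gives (a). In both cases of (b), the particles of $[a,m]$ stay on or to the left of this line for as long as they live. In (c), the two sides are separated until an arrow passes through $x_b$. Their $i+j$ escaping arrows reach $x_b$ one at a time. The first $\min(k,i+j)$ of them are absorbed, and the next one, if there is one, passes through.
\end{proof}

For $0\le n\le\infty$, let
\[
\sigma_n=\P\big(\cev N[1,n]=0\big),
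\]
so that $\sigma_0=1$ and $\sigma_\infty=1-q$. For $j,m\ge1$, let $a_j(m)$ be the probability that site $m$ holds the $j$th left arrow to escape from $[1,m]$. Set $a_0(0)=1$, and $a_j(m)=0$ if exactly one of $j,m$ is zero.

\begin{lemma}\label{lem:geo}
For $j\ge0$ and $0\le n\le\infty$,
\begin{align}
\sum_{m\ge0}a_j(m)&=\P\big(\cev N[1,\infty)\ge j\big)=q^j,\label{eq:geo}\\
\P\big(\cev N[1,n]=j\big)&=\sum_{0\le m\le n}a_j(m)\,\sigma_{n-m}.\label{eq:exact}
\end{align}
\end{lemma}

\begin{proof}
The case $j=0$ is trivial, so let $j\ge1$. By Lemma~\ref{lem:local}(a), $\L_m$ is the $j$th left arrow to escape from $[1,n]$ with probability $a_j(m)$, for every $n\ge m$. On this event, Lemma~\ref{lem:local}(b) gives $\cev N[1,n]=j+\cev N[m+1,n]$, and the last term is independent of the event. Summing over $m$ gives \eqref{eq:exact} and the first equality in \eqref{eq:geo}. It also gives $\P(\cev N[1,\infty)\ge j+1)=q\sum_m a_j(m)$, and the second equality follows by induction.
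\end{proof}

\begin{lemma}\label{lem:die}
Almost surely, no arrow escapes from $\Z$.
\end{lemma}

\begin{proof}
Otherwise, by reflection, site $0$ has positive probability of holding an escaping arrow of either direction. By the ergodic theorem, there are then almost surely an escaping right arrow with negative index and an escaping left arrow with positive index. These two would collide.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
Consider the process on $\Z$. Site $0$ holds an arrow with probability $1-p$. By Lemma~\ref{lem:die}, this arrow is either annihilated by another arrow or absorbed. By Lemma~\ref{lem:local}(a) and reflection, the first alternative has probability $2\delta$. By shift invariance, the second has probability
\[
\sum_{b\in\Z}\P(\text{an arrow from $0$ is absorbed at $b$})
=\sum_{b\in\Z}\P(\text{an arrow from $-b$ is absorbed at $0$}).
\]
This is the expected number of arrows absorbed at site $0$. By Lemma~\ref{lem:local}(c), it equals $p\,\E[\min(X,T)]$, where $T=\vec N(-\infty,-1]+\cev N[1,\infty)$ is independent of $X$. Hence
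\[
1-p=2\delta+p\sum_{j\ge1}\P(X\ge j)\,\P(T\ge j).
\]
The two summands of $T$ are independent and have the tail in \eqref{eq:geo}, so
\[
\P(T\ge j)=q^j+\sum_{i=0}^{j-1}(1-q)q^i\,q^{j-i}=(j+1)q^j-jq^{j+1}.
\]
Adding $p$ to both sides supplies the term $j=0$.
\end{proof}

\section{Recursion}\label{sec:rec}

The second relation between $\delta$ and $q$ concerns the quantity
\[
W=\delta+p\sum_{j\ge0}\P(X\ge j)\,(j+1)q^j.
\]

\begin{proposition}\label{prop:W}
For all $p\in[0,1]$ we have $W\le1$, with equality if $q<1$.
\end{proposition}

It follows from a renewal equation for $\sigma_n$. Let $\rho_n$ be the probability that site $1$ holds a right arrow that escapes from $[1,n]$.

\begin{lemma}\label{lem:rec}
There are numbers $w_m\ge0$ with $\sum_{m\ge1}w_m=W$ such that
\begin{equation}\label{eq:rec}
\sigma_n=\rho_n+\sum_{1\le m\le n}w_m\,\sigma_{n-m}\qquad\text{for } 1\le n\le\infty.
\end{equation}
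\end{lemma}

\begin{proof}
Consider the process on $[1,n]$, and let $S$ be the event that no left arrow escapes. On $S$, site $1$ does not hold a left arrow. This leaves three cases.

\smallskip
\emph{Case 1: $\R_1$ escapes.} Then $S$ holds, since no left arrow can get past $\R_1$. The contribution to $\sigma_n=\P(S)$ is $\rho_n$.

\smallskip
\emph{Case 2: $\R_1$ is annihilated by $\L_m$ for some $m\le n$.} By Lemma~\ref{lem:local}(a), this event is determined by the process on $[1,m]$. Call its probability $\delta_m$, so that $\sum_m\delta_m=\delta$. No arrow of $[1,m]$ survives, so by Lemma~\ref{lem:local}(b), $S$ holds if and only if $\cev N[m+1,n]=0$. The contribution is $\sum_{m\le n}\delta_m\sigma_{n-m}$.

\smallskip
\emph{Case 3: there is a cluster at a site $b$, and either $b=1$ or this cluster absorbs $\R_1$.} Fix $b\le n$, suppose that it holds a cluster of size $k$, and put $i=\vec N[1,b-1]$ and $j=\cev N[b+1,n]$. We claim that $S$ and Case 3 with this $b$ both occur if and only if
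\begin{equation}\label{eq:cond}
\big(b=1\text{ or $\R_1$ escapes from $[1,b-1]$}\big)\quad\text{and}\quad i+j\le k.
\end{equation}

Assume \eqref{eq:cond}. By Lemma~\ref{lem:local}(c), no arrow passes through $x_b$. So the left arrows to the right of $b$ do not escape. If $b>1$, then $\R_1$ is absorbed at $b$, and the left arrows between sites $1$ and $b$ cannot get past it. Thus $S$ and Case 3 occur.

Conversely, assume $S$ and Case 3. Consider the moment when $\R_1$ is absorbed, or time $0$ if $b=1$. No arrow has yet passed through $x_b$, so Lemma~\ref{lem:local}(c) gives the first condition in \eqref{eq:cond}. Moreover, no particle remains to the left of $x_b$. If $i+j>k$, then some arrow later passes through $x_b$. The first to do so is a left arrow, and nothing remains to stop it. This contradicts $S$ and proves the claim.

If $\R_1$ escapes from $[1,b-1]$, it is the last right arrow to do so. By reflection, the first condition in \eqref{eq:cond} therefore holds together with a given value of $i$ with probability $a_i(b-1)$. The law of $j$ is given by \eqref{eq:exact}. Since site $b$ and its two sides are independent, the contribution of Case 3 is
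\[
p\sum_{i,j\ge0}\P(X\ge i+j)\sum_{1\le b\le n}a_i(b-1)\sum_{0\le\ell\le n-b}a_j(\ell)\,\sigma_{n-b-\ell}.
\]

Adding the three contributions and writing $m=b+\ell$ gives \eqref{eq:rec} with
\[
w_m=\delta_m+p\sum_{i,j\ge0}\P(X\ge i+j)\sum_{b=1}^m a_i(b-1)\,a_j(m-b).
\]
By \eqref{eq:geo}, $\sum_m w_m=\delta+p\sum_{i,j\ge0}\P(X\ge i+j)\,q^{i+j}=W$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:W}]
Let $n$ be finite. By Lemma~\ref{lem:local}(a), $\sigma_{n-m}\ge\sigma_n$, so \eqref{eq:rec} gives
\[
\sigma_n\ge\sigma_n\sum_{m=1}^n w_m.
\]
Also $\sigma_n>0$, because with positive probability $[1,n]$ contains no left arrow. Dividing by $\sigma_n$ and letting $n\to\infty$ gives $W\le1$.

Now let $n=\infty$. Lemmas~\ref{lem:local}(a) and~\ref{lem:die} give $\rho_\infty=0$, so \eqref{eq:rec} reads $1-q=W(1-q)$. Hence $W=1$ if $q<1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

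\begin{proof}
For $v\in[0,1]$, define
\[
G(v)=\sum_{j\ge0}\P(X\ge j)\big((j+1)v^j+jv^{j+1}\big).
\]
Adding $pG(q)$ to both sides of the identity in Proposition~\ref{prop:count} gives
\[
2W=1+pG(q).
\]
So Proposition~\ref{prop:W} is exactly \eqref{eq:key}: $pG(q)\le1$, with equality if $q<1$.

The power series $G$ has nonnegative coefficients and is finite on $[0,1)$. It satisfies $G(0)=1$ and, as $v\uparrow1$,
\[
G(v)\uparrow G(1)=\E\sum_{j=0}^X(2j+1)=\E[(X+1)^2].
\]
Put $p_*=1/G(1)$. Suppose that $\mu_0<1$. Then $G$ is strictly increasing, so $1/G$ is a continuous, strictly decreasing bijection from $[0,1]$ to $[p_*,1]$.
\begin{itemize}
\item If $p\le p_*$, then $pG(v)<1$ for every $v<1$. The equality case of \eqref{eq:key} forces $q=1$.
\item If $p>p_*$, then $pG(1)>1$. The inequality in \eqref{eq:key} forces $q<1$, and therefore $1/G(q)=p$.
\end{itemize}
Thus $p_c=p_*$, which is \eqref{eq:pc}. We also see that $q=1$ on $[0,p_c]$, and that on $[p_c,1]$ the function $q$ is the inverse of $1/G$. In particular, it is continuous and strictly decreasing there.

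If instead $\mu_0=1$, then $G\equiv1$, and \eqref{eq:key} gives $q=1$ for $p<1$. At $p=1$ there are no arrows, so $q=0$. Hence $p_c=1=p_*$, and again $1/G(q)=p$ on $[p_c,1]$.

It remains to identify $1/G(q)$ with the left side of \eqref{eq:q}. For every $k\ge0$,
\[
(1-v)^2\sum_{j=0}^k\big((j+1)v^j+jv^{j+1}\big)=1+v^2-2v^{k+1}-k(1-v^2)v^{k+1}.
\]
Indeed, this holds for $k=0$, and both sides increase by $(1-v)^2v^k(k+1+kv)$ in passing from $k-1$ to $k$. Taking $k=X$ and averaging gives, for $v<1$,
\[
(1-v)^2G(v)=1+v^2-2vf(v)-(1-v^2)v^2f'(v).\qedhere
\]
\end{proof}

\end{document}
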